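\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTP}{\mathrm{OPT}_{\mathrm P}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Gap}{\textup{\textsc{Gap}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

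\title{The Complexity of Online Stochastic Matching\\ with I.I.D.\ Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In known i.i.d.\ matching, requests drawn from a given distribution must be assigned on arrival to free offline vertices. Teng and Yang recently proved that the value of the best online policy is $\NP$-hard to approximate within some constant factor. For a fixed arrival order the same task is $\PSPACE$-hard, and the i.i.d.\ problem was left between these two classes.

We determine its complexity. For every constant $\eps>0$, approximating the online optimum within $1\pm\eps$ is in $\AM$, for arbitrary edge weights and degrees. For small $\eps$ it is $\AM$-complete, already on weighted instances with two neighbors per request. So the fixed-order hardness does not extend to i.i.d.\ arrivals unless $\PSPACE=\AM$. It does extend at higher accuracy: for every $\delta>0$, approximation within $1\pm N^{-\delta}$ on inputs of length $N$ is $\PSPACE$-complete, even on unweighted instances with two neighbors per request.
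\end{abstract}

\section{Introduction}

Online bipartite matching \citep{KVV90} asks us to assign requests, as they come, to offline vertices of unit capacity. In the \emph{known i.i.d.}\ model \citep{FMMM09}, the requests are independent samples from a distribution that is part of the input. The expected reward of the best online policy, the \emph{online optimum}, is then a natural benchmark. Whatever an efficient algorithm loses against it, it loses for computational reasons.

How hard is this number to compute? When the requests have different distributions and come in a fixed order, approximating it within some constant factor is $\PSPACE$-hard \citep{PPSW21}. The first hardness result for i.i.d.\ requests is due to \citet{TY26}. They show that approximation within some constant factor is $\NP$-hard, even for unweighted instances with two neighbors per request. We know of no stronger lower bound, and of no upper bound better than $\PSPACE$. One might expect $\PSPACE$ to be the answer here too, since a policy still alternates with nature once per request. Further related work is discussed in Appendix~\ref{app:related}.

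\subsection{Our results}

At constant accuracy, the answer is instead the Arthur--Merlin class $\AM$.

\begin{theorem}[Informal version of Theorems~\ref{thm:upper} and~\ref{thm:am}]
For every constant $\eps>0$, approximating the online optimum of edge-weighted known i.i.d.\ matching within $1\pm\eps$ is in $\AM$. For all sufficiently small $\eps$ it is $\AM$-complete, even with two neighbors per request.
\end{theorem}

This raises the lower bound for the i.i.d.\ problem from $\NP$ to $\AM$ and shows that it can be raised no further. The problem is not $\PSPACE$-hard unless $\PSPACE=\AM$. It is not even $\mathsf{coNP}$-hard unless the polynomial hierarchy collapses \citep{BHZ87}. The upper bound comes from a structural fact (Theorem~\ref{thm:rounds}): under Poisson arrivals, a policy that revises its assignment rule only $\exp(\poly(1/\eps))$ times can obtain a $1-\eps$ fraction of the online optimum, whatever the size of the instance.

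At higher accuracy the problem is as hard as it can be, already on the class of instances studied by Teng and Yang.

\begin{theorem}[Informal version of Theorem~\ref{thm:pspace}]
For every $\delta>0$, approximating the online optimum within $1\pm N^{-\delta}$ on inputs of length $N$ is $\PSPACE$-complete, even for unweighted instances with two neighbors per request. So is computing it exactly.
\end{theorem}

Two cases are not fully settled. First, our $\AM$-hardness proof uses weights. For unweighted instances at constant accuracy, the problem is now known to be $\NP$-hard and in $\AM$. These bounds meet under the standard circuit assumptions that give $\AM=\NP$ \citep{MV05}. Second, our lower bounds apply to the more general random-order model with non-identical distributions, but we prove the upper bound only for i.i.d.\ arrivals.

\subsection{Technical overview}

\paragraph{The upper bound.}
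A policy chooses, at each moment, the rates at which offline vertices are used up. We want to freeze these rates on each of a constant number of intervals. The difficulty is that one changed outcome may alter all later decisions of the policy. We therefore keep a simulated run of the policy and couple it to the real run. The coupling is accurate if the vertices used in an interval are nearly independent given the past. When all rates are at most $C$, the run differs from a product process by $O(1+\log C)$ nats per vertex. Hence, at some time scale, refining the intervals adds almost no information, and we show that this forces near independence.

Two more steps make the argument general. A vertex used at a very high rate can be queued and served later at a bounded rate. A small random reserve of vertices keeps the reward from concentrating on the few vertices where the coupling fails.

\paragraph{The lower bounds.}
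We need the policy to commit to a bit after it sees some coins and before it sees others, although no request comes at a prescribed time. We start from the gadget of \citet{TY26}, in which a request chooses between two offline vertices and rare requests reward these choices. With many copies of the gadget, the policy steers a nondecreasing quantity $z(t)$, and rare requests can impose a quadratic cost on such quantities. A bit with deadline $s$ is a pair $z_0,z_1$ whose penalty is essentially
\[
 \bigl(z_0+z_1-(t-s)_+\bigr)^2+z_0z_1 .
\]
Waiting until time $s$ is free. Then exactly one of the two quantities must start to grow, and monotonicity makes the choice permanent. The coins are the states of offline vertices over which the policy has no control. One deadline gives $\AM$-hardness, and polynomially many give $\PSPACE$-hardness.

\section{Model}\label{sec:model}

An instance has a set $U$ of offline vertices, a distribution $\mathcal D$ over finitely many types, weights $w_{yu}\ge0$, and a horizon $T$. All numbers are rational, and $T$ is given in unary. The neighbors of a type $y$ are the vertices $u$ with $w_{yu}>0$. There are $T$ requests, with independent types drawn from $\mathcal D$. A policy must at once reject each request or match it to a free neighbor, earning the weight of that edge. We write $\OPT$ for the largest expected reward of a policy. An instance is \emph{unweighted} if all weights are $0$ or $1$.

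\begin{definition}[Gap problem]
In $\Gap_\eps$ we are given an instance and a number $v>0$, and must distinguish $\OPT\ge(1+\eps)v$ from $\OPT\le v$.
\end{definition}

This is the decision form of approximating $\OPT$ within $1\pm\Theta(\eps)$. We use $\AM$ for the class of promise problems with two-message public-coin protocols. Hardness refers to polynomial-time many-one reductions.

\subsection{Poisson arrivals}

In a \emph{Poisson instance}, the requests of type $y$ form a Poisson process of rate $\lambda_y>0$ on $[0,1]$, independently across types. The policy sees the arrival times, and we call its optimum $\OPTP$. Comparisons like the following are standard \citep{HS21,DFM26}; Appendix~\ref{app:poisson} has a proof.

\begin{lemma}\label{lem:poisson}
Let $\Lambda=\sum_y\lambda_y\ge1$. The i.i.d.\ instance with $\mathcal D(y)=\lambda_y/\Lambda$ and $T=\lceil\Lambda\rceil$ satisfies $\OPTP=(1\pm O(\Lambda^{-1/3}))\OPT$.
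\end{lemma}

Let $\LP$ be the maximum of $\sum w_{yu}x_{yu}$ over $x\ge0$ with $\sum_ux_{yu}\le\lambda_y$ and $\sum_yx_{yu}\le1$. Then
\[
 (1-1/e)\LP\le\OPTP\le\LP .
\]
Indeed, the expected numbers of matches of any policy are feasible. Conversely, a policy can send each request of type $y$ to $u$ with probability $x_{yu}/\lambda_y$.

\section{An $\AM$ Protocol for i.i.d.\ Matching}\label{sec:upper}

This section establishes the upper bound. The proofs are in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
For every constant $\eps>0$, the problem $\Gap_\eps$ is in $\AM$.
\end{theorem}

\subsection{A game with few rounds}

Fix a Poisson instance, a number $C\ge1$ and an integer $L\ge C$. In the \emph{$L$-round game}, all offline vertices start alive. In each round the player picks $q\in[0,C/L]^U$, with $q_u=0$ for dead vertices, and earns
\[
 R(q)=\max\Bigl\{\sum_{y,u}w_{yu}x_{yu}\ :\ x\ge0,\ \ \sum_ux_{yu}\le\frac{\lambda_y}L,\ \ \sum_yx_{yu}\le q_u\Bigr\}.
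\]
Then each vertex $u$ dies with probability $q_u$, independently. Let $V_w(L,C)$ be the optimal expected total. Private coins do not help the player, so our strategies may use them.

\begin{theorem}[Few rounds suffice]\label{thm:rounds}
Let $0<\eps<1/4$ and $C=2\eps^{-6}$. There is $L_0=\exp(\poly(1/\eps))$ such that the following hold for every Poisson instance.
\begin{enumerate}
\item[(a)] For every $L\ge C/\eps$, some policy that revises its assignment rule only at the times $i/L$ earns at least $(1-\eps)V_w(L,C)$.
\item[(b)] For some $L\in[C/\eps,L_0]$, we have $V_w(L,C)\ge(1-O(\eps))\OPTP$.
\end{enumerate}
\end{theorem}

Merlin can play this game while Arthur tosses the coins, which gives Theorem~\ref{thm:upper}. The work lies in part~(b). For the rest of the section, $\eps$ and $C$ are as in Theorem~\ref{thm:rounds}.

\subsection{Plans with bounded rates}

We describe a policy by its rates.

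\begin{definition}[Plan]
A \emph{plan} consists of a filtration $(\F_t)_{t\in[0,1]}$, a possibly infinite death time for each offline vertex, and bounded predictable processes $q_u(t),x_{yu}(t)\ge0$. The death of $u$ has intensity $q_u$, which vanishes afterwards. Almost surely no two deaths coincide, and
\[
 \sum_ux_{yu}(t)\le\lambda_y,\qquad\sum_yx_{yu}(t)\le q_u(t).
\]
The \emph{value} of the plan is $\E\int_0^1\sum_{y,u}w_{yu}x_{yu}(t)\dd t$. The plan is \emph{$C$-bounded} if always $q_u\le C$.
\end{definition}

A policy gives a plan of the same value. A vertex dies when it is matched, $x_{yu}(t)$ is the rate at which type $y$ is matched to $u$, and $q_u=\sum_yx_{yu}$. These rates can be huge, as many types may be directed to one vertex.

\begin{lemma}[Bounding the rates]\label{lem:bounded}
For every policy of value $v$, there is a $C$-bounded plan of value at least $(1-O(\eps))v$.
\end{lemma}

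\subsection{Near independence at some time scale}

Identify $U$ with $\{1,\dots,n\}$. For an interval $I=(s,t]$, let $\F_I=\F_s$, let $Z(I)$ be the set of vertices that die in $I$, and let $Z_k(I)=Z(I)\cap\{1,\dots,k\}$. Put
\[
 \G_u(I)=\sigma\bigl(\F_I,Z_{u-1}(I)\bigr),\qquad a_u(I)=\Prb\bigl(u\in Z(I)\mid\G_u(I)\bigr).
\]
The deaths in $I$ are independent given $\F_I$ exactly when every $a_u(I)$ is $\F_I$-measurable. The next lemma says that this is nearly so.

\begin{lemma}[Near independence]\label{lem:indep}
Fix a $C$-bounded plan, numbers $p_1\ge\dots\ge p_n\ge0$, and $\delta\in(0,1)$. There is an integer $L$ with $(C/\delta)^4\le L\le\exp(\poly(C/\delta))$ such that the partition of $(0,1]$ into $L$ equal intervals satisfies
\[
 \sum_I\sum_up_u\,\E\bigl|a_u(I)-\E[a_u(I)\mid\F_I]\bigr|\le9\delta\sum_up_u .
\]
\end{lemma}

The numbers $p_u$ will bound the cost of losing a vertex. We say that $p$ \emph{dominates} $w$ if, for every $u$, we have $\sum_yw_{yu}x_y\le p_u$ whenever $0\le x_y\le\lambda_y$ and $\sum_yx_y\le C$.

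\begin{lemma}[Coupling]\label{lem:coupling}
Suppose that $p$ dominates $w$ and that some $C$-bounded plan has value $v$. For every $\delta\in(0,1)$, there is $L$ in the range of Lemma~\ref{lem:indep} with $V_w(L,C)\ge v-9\delta\sum_up_u$.
\end{lemma}

\subsection{Outside options}

A dominating vector can have a sum far larger than $\LP$, for instance when one valuable type has many neighbors. Such a type is easily served from a random reserve. So we may subtract an outside option from its weights.

\begin{lemma}[Outside options]\label{lem:outside}
There are $\alpha_y\ge0$ such that the weights $w'_{yu}=(w_{yu}-\alpha_y)_+$ are dominated by a vector $p$ with $\sum_up_u\le C\eps^{-2}\LP$, and for every $L\ge C$,
\[
 V_w(L,C)\ge(1-2\eps)\Bigl(V_{w'}(L,C)+\sum_y\lambda_y\alpha_y\Bigr).
\]
\end{lemma}

Part~(b) of Theorem~\ref{thm:rounds} follows by applying Lemma~\ref{lem:coupling} to $w'$ and the plan of Lemma~\ref{lem:bounded}.

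\section{$\AM$- and $\PSPACE$-Hardness of i.i.d.\ Matching}\label{sec:lower}

Both lower bounds come from one construction. The proofs are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:am}
There is $\eps_0>0$ such that $\Gap_\eps$ is $\AM$-hard for every $\eps\in(0,\eps_0]$, even when each type has exactly two neighbors and gives them the same weight.
\end{theorem}

\begin{theorem}\label{thm:pspace}
The online optimum can be computed exactly in polynomial space. For every $\delta>0$, the problem $\Gap_{N^{-\delta}}$ on instances of length $N$ is $\PSPACE$-hard, even when the instance is unweighted and each type has exactly two neighbors.
\end{theorem}

\subsection{Deadline games}

We reduce from the following game against nature.

\begin{definition}[Deadline game]
A deadline game $\Gamma$ has bits $b_1,\dots,b_n$ with deadlines $s_i\in[0,3/4]$, each rational or equal to $\ln2$. A \emph{literal} $\ell=(i,\alpha)$ is \emph{chosen} if $b_i=\alpha$. There are \emph{conflict weights} $c_{\ell\ell'}\ge0$, with $\ell=\ell'$ allowed, and \emph{copy weights} $g_i\ge0$. Nature draws independent exponential clocks $E_i$ of mean $1$, and we put $A_i(t)=\ind{E_i>t}$. The player sets $b_i$ as a function of $(A_j(t))_{j\le n,\,t\le s_i}$ and of randomness independent of the clocks. The cost is
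\[
 \sum_{\ell,\ell'}c_{\ell\ell'}\ind{\ell\text{ and }\ell'\text{ are chosen}}+\sum_ig_i\ind{b_i\ne A_i(s_i)},
\]
and $\val(\Gamma)$ is the least expected cost. The game is \emph{normalized} if its weights sum to $1$.
\end{definition}

\begin{lemma}\label{lem:games}
Given a normalized game $\Gamma$ and a number $v$, distinguishing $\val(\Gamma)\le v$ from $\val(\Gamma)\ge v+\gamma$ is $\AM$-hard for some constant $\gamma>0$. It is $\PSPACE$-hard for some $\gamma=1/\poly(|\Gamma|)$.
\end{lemma}

From now on $\Gamma$ is normalized, and $\tau>0$ is a sufficiently small accuracy parameter with $1/\tau$ an integer. Constants in $O(\cdot)$ are absolute. We treat the weighted and unweighted cases together, putting $h(t)=1$ in the first and $h(t)=e^{t-1}$ in the second.

\subsection{From deadlines to a quadratic cost}

A \emph{control} has a nondecreasing process $z_\ell(t)\in[0,3]$ for each literal $\ell$. The vector $z(t)$ may depend on the states of the clocks up to time $t$ and on independent randomness. Let
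\[
 \rho(t)=h(t)e^{-2t},\qquad r_i(t)=(t-s_i)_+,\qquad J_i=\int_0^1\rho\,r_i\dd t,\qquad J_{ij}=\int_0^1\rho\,r_ir_j\dd t .
\]
Then $e^{-2}\le\rho\le1$, and $J_i,J_{ij}=\Omega(1)$ because all deadlines are at most $3/4$. Let $W_i$ be $g_i$ plus the weight of the conflicts that involve bit $i$, so that $\sum_iW_i\le2$. Let $K=K_0\tau^{-3}$ for a large absolute integer $K_0$. Define
\begin{align*}
 \pi_i(t,z)&=(z_{i0}+z_{i1}-t+s_i)^2-(s_i-t)_+^2+z_{i0}z_{i1},\\
 F(t,z)&=K\sum_iW_i\pi_i+\sum_{\ell=(i,\alpha),\,\ell'=(j,\beta)}\frac{c_{\ell\ell'}}{J_{ij}}z_\ell z_{\ell'}
 +\sum_i\frac{g_i}{J_i}z_{i1}\bigl(1-2e^{t-s_i}A_i(t)\bigr),\\
 \cost(z)&=\sum_ig_ie^{-s_i}+\E\int_0^1\rho(t)F(t,z(t))\dd t .
\end{align*}
For a vector $b$ of bits, the \emph{ramp} $z^b$ has $z^b_{i,b_i}=r_i$ and $z^b_{i,1-b_i}=0$.

\begin{lemma}[Ramps are near-optimal]\label{lem:control}
If $b$ is chosen by a strategy for $\Gamma$, then $\cost(z^b)$ is the expected cost of that strategy. Every control $z$ has $\cost(z)\ge\val(\Gamma)-O(\tau)$.
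\end{lemma}

\subsection{From the quadratic cost to online matching}

\paragraph{The base instance.}
We use two kinds of gadgets. A \emph{single} is one offline vertex, and a \emph{pair} is two. Each gadget has its own \emph{base type} of rate $1$, adjacent to its vertices. With $B=\tau^{-8}$, the base instance consists of
\begin{itemize}
\item $B$ pairs $\{v,\bar v\}$ for each literal $\ell$;
\item one single $o_i$ for each bit, whose first request defines the clock $E_i$;
\item $B$ reference singles and $B$ reference pairs.
\end{itemize}
A policy for the base instance is \emph{greedy} if it matches every request that has a free neighbor. Its only choices are at the first request of each pair. Let $d_v(t)$ indicate that $v$ is matched by time $t$.

A \emph{test} is a set $f$ of one or two offline vertices, and we put $d_f=\prod_{v\in f}d_v$. Given masses $\mu_f\ge0$, let
\[
 \Psi^*=\inf_{\text{greedy policies}}\ \E\int_0^1h(t)\sum_f\mu_fd_f(t)\dd t .
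\]

\begin{lemma}[Realizing the cost]\label{lem:realize}
In time $\poly(|\Gamma|,1/\tau)$ we can compute rational masses with $\sum_f\mu_f=O(K)$, and a number $a_0$, such that $\Psi^*=\val(\Gamma)+a_0\pm O(\tau)$.
\end{lemma}

\paragraph{Tests as rare requests.}
Let $\eta=\tau/K^2$. For each test $f$ of positive mass, add a type with neighbors $f$, rate $\eta\mu_f$ and weight $H$. Give the base type of a gadget $G$ the weight $\omega_G$. In the unweighted case, $H=\omega_G=1$. In the weighted case,
\[
 H=1/\eta,\qquad\omega_G=6\mu(G)+1/(\text{number of gadgets}),
\]
where $\mu(G)$ is the total mass of the tests that meet $G$.

\begin{lemma}[The value of the instance]\label{lem:tests}
In time $\poly(|\Gamma|,1/\tau)$ we can compute a number $a_1$ such that this Poisson instance satisfies
\[
 \OPTP/(H\eta)=a_1-\Psi^*\pm O(\tau).
\]
The left side is $O(\tau^{-3})$ in the weighted case and $\poly(|\Gamma|,1/\tau)$ in the unweighted case.
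\end{lemma}

\paragraph{The reduction.}
By Lemmas~\ref{lem:realize} and~\ref{lem:tests}, the online optimum determines $\val(\Gamma)$ up to $O(\tau)$. With weights, a constant gap in $\val(\Gamma)$ becomes a constant relative gap in the online optimum. Without weights, an inverse-polynomial gap stays inverse-polynomial. Lemma~\ref{lem:games} then gives both theorems.

\section*{AI Usage Disclosure}
The proofs and the text of this paper were produced by an AI model.

\appendix

\section{Related work}\label{app:related}

\paragraph{Hardness of the online optimum.}
The closest work is that of \citet{TY26}. We take from it the pair gadget, the use of many copies to average out adaptivity, and the accounting by net gains in Lemma~\ref{lem:tests}. Their reduction fixes a cut in advance, while ours must make the choices depend on the arrivals. Rare requests of large weight appear in \citet{PPSW21}, whose reduction builds on \citet{CFLS97}. \citet{BDPSW25} extend that fixed-order result to unweighted graphs. \citet{YV26} prove $\NP$-hardness for a stationary matching model with abandonment. Our source of $\AM$-hardness is the stochastic constraint satisfaction problem of \citet{Dru11}. Encoding a discrete choice in a quadratic form is an old idea; see \citet{MS65}.

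\paragraph{Policies as rates.}
\citet{DFM26} find the optimal competitive ratio against the offline optimum for unweighted Poisson arrivals. They also describe policies by service rates, much as our plans do. Within one round, our policies follow the suggested-matching idea of \citet{FMMM09}.

\paragraph{Entropy and independence.}
The pigeonhole argument in Lemma~\ref{lem:indep} is in the spirit of the pinning lemma \citep{Mon08,RT12}, with time scales in place of pinned variables. The coordinate-by-coordinate coupling in Lemma~\ref{lem:coupling} follows \citet{Mar86}. Lemma~\ref{lem:bounded} uses a quadratic Lyapunov function, as is customary in queueing theory.

\section{Proofs for Sections~\ref{sec:model} and~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:poisson}}\label{app:poisson}

Let $\OPT_m$ be the optimum with $m$ requests; it is nondecreasing in $m$. For $m\le m'$ we have $\OPT_m\ge(m/m')\OPT_{m'}$. To see this, run the optimal policy for $m'$ requests, placing the real requests at a uniformly random set of $m$ positions and simulating the others. The sequence of types is independent of this set, so the real requests collect an $m/m'$ fraction of the expected reward.

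Let $X\sim\Pois(\Lambda)$ be the number of Poisson requests. Revealing all arrival times in advance can only help, so
\[
 \OPTP\le\E[\OPT_X]\le\E[\max\{1,X/T\}]\,\OPT\le(1+\Lambda^{-1/2})\OPT .
\]
Conversely, run the optimal policy for $m=\lfloor\Lambda-\Lambda^{2/3}\rfloor$ requests. As $X$ is independent of the types, Chebyshev's inequality gives $\OPTP\ge\Prb(X\ge m)\OPT_m\ge(1-\Lambda^{-1/3})(m/T)\OPT$. \qed

\subsection{Proof of Lemma~\ref{lem:bounded}}

Consider the plan of the policy, so that $q_u=\sum_yx_{yu}$. Extend it to $[0,1+\eps]$ with $x=0$ after time $1$. Call $u$ \emph{heavy} at time $t$ if $q_u(t)>\eps^{-6}$. Let $\theta=\eps^2$ and
\[
 \nu_y(t)=\frac1{\theta\lambda_y}\sum_{u\text{ heavy}}x_{yu}(t)\quad(t\le1),\qquad\nu_y(t)=\frac1\theta\quad(t>1).
\]
Then $\nu_y\le1/\theta$, and the vertices that are not heavy leave type $y$ a capacity of at least $\nu_y\theta\lambda_y$.

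\paragraph{The new plan.}
We keep the rates and deaths of vertices while they are not heavy, and we postpone the other deaths. Suppose that $u$ dies at time $t_u$ while heavy. Put $m_{yu}=x_{yu}(t_u)/q_u(t_u)$, so that $\sum_ym_{yu}=1$ and $m_{yu}\le\eps^6\lambda_y$. For all other vertices put $m_{yu}=0$. For $t\ge t_u$, define
\[
 k_{yu}(t)=(1-\eps)m_{yu}\exp\Bigl(-\int_{t_u}^t\nu_y\Bigr),\qquad S_u(t)=\eps+\sum_yk_{yu}(t).
\]
In the new plan, $u$ dies when $S_u$ falls to an independent uniform threshold in $[0,1]$. From $t_u$ until then, $u$ is \emph{pending}. The new filtration records the original run and the new deaths. The thresholds are independent of the original run, so the original events keep their intensities, and almost surely no two deaths coincide.

Let $d_{yu}=\ind{u\text{ is pending}}\,k_{yu}/S_u$, so that $d_{yu}\le m_{yu}/\eps$. A pending vertex dies with intensity $-S_u'/S_u=\sum_y\nu_yd_{yu}\le1/\theta$. Hence all new intensities are at most $\eps^{-6}$.

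Type $y$ gives its capacity $\nu_y\theta\lambda_y$ to the pending vertices in decreasing order of $w_{yu}$, at most $\nu_yd_{yu}$ to each. (We take left limits to make these rates predictable.) It thus earns at rate
\begin{equation}\label{eq:service}
 \int_0^\infty\nu_y\min\{Q_{y,b},\theta\lambda_y\}\dd b,\qquad\text{where }Q_{y,b}=\sum_{u:\,w_{yu}>b}d_{yu}.
\end{equation}

\paragraph{The value.}
Fix $y$ and $b$, and write $Q=Q_{y,b}$. Let
\[
 X=\E\sum_{u:\,w_{yu}>b}m_{yu}=\E\int\sum_{u\text{ heavy},\ w_{yu}>b}x_{yu}\dd t .
\]
Integrating $X$ over $b$ and summing over $y$ gives the value that the policy earns from heavy vertices. By \eqref{eq:service}, it suffices to show that $\E\int\nu_y\min\{Q,\theta\lambda_y\}\dd t\ge(1-3\eps)X$.

Given the original run, $u$ is pending at $t\ge t_u$ with probability $S_u(t)$, so $d_{yu}(t)$ has conditional mean $k_{yu}(t)$. Also $\int_{t_u}^{1+\eps}\nu_y\ge1/\eps$. Therefore
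\begin{equation}\label{eq:served}
 \E\int\nu_yQ\dd t\ge(1-\eps)(1-e^{-1/\eps})X\ge(1-\eps)^2X .
\end{equation}

It remains to bound the overflow. Let $c=(1-\eps)\theta\lambda_y$. While $u$ is pending, $d_{yu}$ has derivative $(-\nu_y-S_u'/S_u)d_{yu}$, and it jumps to $0$ at rate $-S_u'/S_u$. Its drift, including this jump, is thus $-\nu_yd_{yu}$. New pending vertices add at most $\nu_yc$ to the drift of $Q$. So $Q$ has drift at most $\nu_y(c-Q)$.

Each vertex makes $Q$ jump at most twice, by at most $m_{yu}$ and $m_{yu}/\eps$. As $m_{yu}\le\eps^6\lambda_y$, the squared jumps have expected sum at most $2\eps^4\lambda_yX$. The function $\psi(z)=(z-c)_+^2$ satisfies
\[
 \psi'\ge0,\qquad\psi'(z)(c-z)=-2\psi(z),\qquad\psi(z+\Delta)\le\psi(z)+\psi'(z)\Delta+\Delta^2 .
\]
As $Q(0)=0$, Dynkin's formula gives
\[
 0\le\E\,\psi(Q(1+\eps))\le-2\,\E\int\nu_y\psi(Q)\dd t+2\eps^4\lambda_yX .
\]
Since $\theta\lambda_y=c+\eps^3\lambda_y$, we have $(Q-\theta\lambda_y)_+\le\psi(Q)/(4\eps^3\lambda_y)$. Hence $\E\int\nu_y(Q-\theta\lambda_y)_+\dd t\le\eps X/4$. Together with \eqref{eq:served}, this gives the required bound.

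Finally, compress $[0,1+\eps]$ to $[0,1]$, keeping the rates $x$ at their old sizes. The value is divided by $1+\eps$, and the intensities are at most $(1+\eps)\eps^{-6}\le C$. \qed

\subsection{Proof of Lemma~\ref{lem:indep}}

Let $P=\sum_up_u$ and $p_{n+1}=0$. With entropy $\mathrm H$ in nats, define
\[
 K_k(I)=\E|Z_k(I)|\ln\frac1{|I|}-\mathrm H(Z_k(I)\mid\F_I),\qquad K(I)=\sum_{k=1}^n(p_k-p_{k+1})K_k(I).
\]

\paragraph{The potential is bounded.}
Let $I=(s,t]$ and $Y\subseteq U$. The process
\[
 \prod_{u\in Y}\bigl(\ind{u\text{ dies in }(s,r]}+C(t-r)\bigr),\qquad r\in[s,t],
\]
is a supermartingale, as its factors are nonnegative, have nonpositive drift, and have no common jumps. Hence $\Prb(Y\subseteq Z(I)\mid\F_I)\le(C|I|)^{|Y|}$, which gives $K_k(I)\le\E|Z_k(I)|\ln C$. Gibbs' inequality with the weights $|I|^{|Y|}$ gives $K_k(I)\ge-k\ln(1+|I|)\ge-k|I|$. Each vertex dies at most once, and $\sum_k(p_k-p_{k+1})k=P$. So every partition of $(0,1]$ into intervals satisfies
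\begin{equation}\label{eq:range}
 -P\le\sum_IK(I)\le P\ln C .
\end{equation}

\paragraph{Splitting an interval.}
Let the interval $J$ immediately follow $I$, and let $\rho=|I|/(|I|+|J|)$. Write $a_u=a_u(I)$, $\G_u=\G_u(I)$ and $g_u=\Prb(u\in Z(I\cup J)\mid\G_u)$. We claim that
\begin{equation}\label{eq:defect}
 K(I)+K(J)-K(I\cup J)\ge\sum_up_u\Delta_u(I),\qquad\text{where }\Delta_u(I)=\E\bigl(\sqrt{a_u}-\sqrt{\rho g_u}\bigr)^2 .
\end{equation}
Fix $k$, and let $X=Z_k(I)$, $X'=Z_k(J)$ and $Y=X\cup X'$. The sets $X,X'$ are disjoint, and $X$ is $\F_J$-measurable. So
\[
 \mathrm H(X\mid\F_I)+\mathrm H(X'\mid\F_J)\le\mathrm H(X,X'\mid\F_I)=\mathrm H(Y\mid\F_I)+\mathrm H(X\mid Y,\F_I).
\]
Let $\mathrm H_2$ be the binary entropy. By the chain rule, and since conditioning reduces entropy,
\[
 \mathrm H(X\mid Y,\F_I)\le\sum_{u\le k}\mathrm H\bigl(\ind{u\in X}\bigm|\G_u,\ind{u\in Y}\bigr)=\sum_{u\le k}\E\bigl[g_u\mathrm H_2(a_u/g_u)\bigr].
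\]
It follows that
\[
 K_k(I)+K_k(J)-K_k(I\cup J)\ge\sum_{u\le k}\E\Bigl[a_u\ln\frac1\rho+(g_u-a_u)\ln\frac1{1-\rho}-g_u\mathrm H_2(a_u/g_u)\Bigr].
\]
The bracket is $g_u$ times the relative entropy of a coin of bias $a_u/g_u$ with respect to a coin of bias $\rho$. By the Hellinger lower bound on relative entropy, it is at least $g_u(\sqrt{a_u/g_u}-\sqrt\rho)^2$. Multiplying by $p_k-p_{k+1}$ and summing over $k$ proves \eqref{eq:defect}.

\paragraph{Choosing the scale.}
Let $\ell=\lceil(C/\delta)^4\rceil$, and let $\Phi_j=\sum_IK(I)$ for the partition into $\ell^j$ equal intervals. By \eqref{eq:range}, some $j<\lceil C(1+\ln C)/\delta^2\rceil$ has $\Phi_{j+1}-\Phi_j\le\delta^2P/C$. Take $L=\ell^{j+1}$.

Each coarse interval $W$, of length $\ell^{-j}$, consists of $\ell$ fine intervals. For a fine interval $I\subseteq W$, let $J$ be the part of $W$ after $I$. Over all $I$ with $J\ne\emptyset$, the left sides of \eqref{eq:defect} telescope to $\Phi_{j+1}-\Phi_j$. Hence, summing over these $I$,
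\begin{equation}\label{eq:small}
 \sum_I\sum_up_u\Delta_u(I)\le\delta^2P/C .
\end{equation}

\paragraph{Bounding the error.}
Call $I$ \emph{late} if it is the last interval of $W$ or if $\rho>\ell^{-3/4}$. At most $\ell^{3/4}$ fine intervals of each $W$ are late. As $\E a_u\le C|I|$, the late intervals contribute at most $2C\ell^{-1/4}P\le2\delta P$ to the sum in the lemma. For the others we use
\begin{equation}\label{eq:triangle}
 \E\bigl|a_u-\E[a_u\mid\F_I]\bigr|\le2\,\E|a_u-\rho g_u|+\rho\,\E\bigl|g_u-\E[g_u\mid\F_I]\bigr| .
\end{equation}
Both $\E a_u$ and $\rho\,\E g_u$ are at most $C|I|$. So Cauchy--Schwarz gives $\E|a_u-\rho g_u|\le2\sqrt{C|I|\Delta_u(I)}$. By Cauchy--Schwarz again and \eqref{eq:small}, the first term of \eqref{eq:triangle} contributes at most $4\delta P$.

For the second term, consider the martingale $M_t=\E[\int_Wq_u\mid\F_t]$, with values in $[0,C|W|]$. Let $I=(s,t]$. Since $\F_s\subseteq\G_u\subseteq\F_t$, we have $g_u=a_u+\E[\int_Jq_u\mid\G_u]$, and thus
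\[
 g_u-\E[g_u\mid\F_s]=\E[M_t-M_s\mid\G_u]+a_u-\E\Bigl[\int_Iq_u\Bigm|\G_u\Bigr].
\]
This has $L^1$ norm at most $\E|M_t-M_s|+2C|I|$. Martingale increments are orthogonal, so these norms sum to at most $(\sqrt\ell+2)C|W|$ over $I\subseteq W$. As $\rho\le\ell^{-3/4}$, the second term contributes at most $3C\ell^{-1/4}P\le3\delta P$. The total is at most $9\delta P$. \qed

\subsection{Proof of Lemma~\ref{lem:coupling}}

Order the vertices by decreasing $p_u$, and take $L$ from Lemma~\ref{lem:indep}. The player simulates the plan privately, one interval $I$ per round. At the start of the round it knows the simulated history $\F_I$, and it computes
\[
 \bar q_u=\E\Bigl[\int_Iq_u\Bigm|\F_I\Bigr]=\E[a_u(I)\mid\F_I]\le C/L,\qquad\bar x_{yu}=\E\Bigl[\int_Ix_{yu}\Bigm|\F_I\Bigr].
\]
It plays $\bar q$ on the vertices that are alive in the game. Let $\xi_u$ be the resulting coin of bias $\bar q_u$. For a vertex that is dead in the game, the player tosses $\xi_u$ privately.

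The player now generates $Z(I)$ in the order $u=1,\dots,n$. The indicator of $u\in Z(I)$ gets bias $a_u(I)$ and is maximally coupled with $\xi_u$. This is possible because $\xi_u$ is independent of the earlier steps of the round. The two bits differ with conditional probability $|a_u(I)-\bar q_u|$. The rest of the simulated history in $I$ is then sampled from its conditional law given $\F_I$ and $Z(I)$. Thus the simulation has exactly the law of the plan.

The restriction of $\bar x$ to the vertices alive in the game is feasible for the round. Compared with $\bar x$, it loses only on vertices that are dead in the game but alive in the simulation. Each of them costs at most $p_u/L$ per round, as $p$ dominates $w$. For each of them, the two bits differed in an earlier round. The expected total loss is therefore at most the left side in Lemma~\ref{lem:indep}. \qed

\subsection{Proof of Lemma~\ref{lem:outside}}

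Maximize $\sum w_{yu}z_{yu}$ over $z\ge0$ subject to
\[
 \sum_uz_{yu}\le\lambda_y,\qquad\sum_yz_{yu}\le\eps^2,\qquad z_{yu}\le\eps^3\lambda_y .
\]
Let $z$ be optimal, and let $\alpha_y,\beta_u,\gamma_{yu}\ge0$ be optimal dual variables for the three families of constraints. Then $w'_{yu}\le\beta_u+\gamma_{yu}$, so $p_u=C\beta_u+\sum_y\lambda_y\gamma_{yu}$ dominates $w'$. Duality gives $\eps^2\sum\beta_u+\eps^3\sum\lambda_y\gamma_{yu}\le\LP$. As $C\ge1/\eps$, we get $\sum_up_u\le C\eps^{-2}\LP$. By complementary slackness, $\alpha_y>0$ implies $\sum_uz_{yu}=\lambda_y$, and $z_{yu}>0$ implies $w_{yu}\ge\alpha_y$.

To play the game for $w$, reserve each vertex independently with probability $\eps$. Run an optimal strategy for $w'$ on a private copy of the game. Play its moves on the unreserved vertices, and toss its coins privately for the reserved ones. The private copy is then independent of the reserved set. On every reserved vertex that is alive, play $q_u=\eps/L$.

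In a given round, let $x$ be an optimal assignment in the private copy, supported on the edges with $w'_{yu}>0$. Keep $x$ on the unreserved vertices, where it earns $w'_{yu}+\alpha_y$ per unit. Assign the remaining capacity of each type $y$ to the reserved vertices that are alive, at most $z_{yu}/(\eps L)$ to $u$. This is feasible and earns at least $\alpha_y$ per unit.

The terms $w'_{yu}$ contribute $(1-\eps)V_{w'}(L,C)$ in expectation over the whole game. In each round, the terms $\alpha_y$ contribute at least $\alpha_y\min\{\lambda_y,Y_y\}/L$, where
\[
 Y_y=\sum_{u\text{ reserved and alive}}z_{yu}/\eps .
\]
The vertices are reserved and alive independently, with probability in $[\eps(1-\eps),\eps]$. If $\alpha_y>0$, then $Y_y$ has mean in $[(1-\eps)\lambda_y,\lambda_y]$ and variance at most $\sum_uz_{yu}^2/\eps\le\eps^2\lambda_y^2$. Hence $\E\min\{\lambda_y,Y_y\}\ge(1-2\eps)\lambda_y$. \qed

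\subsection{Proof of Theorem~\ref{thm:rounds}}

\emph{Part (a).} The policy follows an optimal strategy, playing one round in each interval of length $1/L$. Let $x$ attain $R(q)$ in the current round. Each request of type $y$ proposes to $u$ with probability $Lx_{yu}/\lambda_y$, and $u$ accepts its first proposal.

The numbers of proposals are independent Poisson variables with means $r_u=\sum_yx_{yu}\le q_u\le\eps$. So $u$ earns $(1-e^{-r_u})/r_u\ge1-\eps$ times $\sum_yw_{yu}x_{yu}$ in expectation, and it is matched with probability $1-e^{-r_u}\le q_u$. At the end of the interval, the policy abandons further vertices by private coins, so that $u$ is matched or abandoned with probability exactly $q_u$. The state then evolves as in the game.

\emph{Part (b).} Lemma~\ref{lem:bounded} gives a $C$-bounded plan of value at least $(1-O(\eps))\OPTP$. Take $\alpha$, $w'$ and $p$ from Lemma~\ref{lem:outside}. Replacing $w$ by $w'$ lowers the value of the plan by at most $\sum_y\lambda_y\alpha_y$. Lemma~\ref{lem:coupling} with $\delta=\eps^3/C$ gives an integer $L\in[C/\eps,\exp(\poly(1/\eps))]$ such that
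\[
 V_{w'}(L,C)+\sum_y\lambda_y\alpha_y\ge(1-O(\eps))\OPTP-9\eps\LP .
\]
We conclude by Lemma~\ref{lem:outside} and $\LP\le2\OPTP$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume $\eps\le1$. If $T$ is below a constant depending on $\eps$, only polynomially many states are reachable, and Arthur computes $\OPT$ by backward induction. Otherwise let $\lambda_y=T\mathcal D(y)$. By Lemma~\ref{lem:poisson}, $\LP/2\le\OPT\le2\LP$. So Arthur can answer at once unless $\LP/4\le v\le2\LP$.

Apply Theorem~\ref{thm:rounds} with a small rational multiple of $\eps$ in place of $\eps$, and call the integers $L$ in the range of part~(b) \emph{admissible}. On a yes-instance, some admissible $L$ has $V_w(L,C)\ge(1+2\eps/3)v$. On a no-instance, every admissible $L$ has $V_w(L,C)\le(1+\eps/3)v$.

Merlin names an admissible $L$ and plays the game, using multiples of $2^{-b}$ for a polynomial $b$. Arthur checks the moves, tosses the coins, and computes $R(q)$ by linear programming. The limited precision costs Merlin a negligible amount. He can round each $q_u$ down and abandon vertices privately to make up the difference, and $R$ is Lipschitz in each coordinate with constant $\max w_{yu}$.

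The total payoff $X$ lies in $[0,C\cdot\LP]$. Arthur accepts with probability
\[
 \frac12+\frac{X-(1+\eps/2)v}{8C\cdot\LP},
\]
up to negligible rounding. The optimal acceptance probability is at least $1/2+\Omega(\eps/C)$ on yes-instances and at most $1/2-\Omega(\eps/C)$ on no-instances. A public-coin protocol with constantly many rounds and a constant gap can be converted into a two-message protocol \citep{BM88}. \qed

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:games}}

We first express a Boolean constraint of constant arity by conflicts. For each of its $k$ satisfying assignments $a$, add a witness bit whose deadline is the last one in the game. Setting this bit to $0$ costs $1$. Setting it to $1$ costs $1$ for each variable of the constraint that disagrees with $a$. With the best choice of witness bits, the total cost is $k-1+\ind{\text{the constraint is violated}}$. So, up to a known additive constant, we may charge $1$ for each violated constraint, using total weight $O(1)$ per constraint. Copy weights not mentioned below are $0$.

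\paragraph{$\AM$-hardness.}
By \citet[Theorem~1]{Dru11}, there are a finite alphabet $\Sigma$ and a constant $\gamma_1>0$ for which the following task is $\AM$-hard. We are given $m$ constraints of arity two, on Boolean variables $r$ and variables $z$ over $\Sigma$. Let $\chi$ be the expectation, over uniform $r$, of the least fraction of constraints violated by any $z$. We must distinguish $\chi=0$ from $\chi\ge\gamma_1$.

Encode $\Sigma$ in binary, and give all bits the deadline $\ln2$. The values $A_i(\ln2)$ are then independent fair coins. Give each variable of $r$ a copy weight equal to the number of constraints that contain it. The player gains nothing by setting such a variable differently from its coin. So the value is a known constant plus $m\chi$. The total weight is $O(m)$, so the gap is constant after normalization.

\paragraph{$\PSPACE$-hardness.}
By \citet{Sha92}, every language in $\PSPACE$ has a public-coin interactive proof. After padding with dummy moves, each input thus gives a circuit $\varphi(m_1,r_1,\dots,m_k,r_k)$, in which the prover's bits $m_j$ alternate with fair coins $r_j$. The optimal acceptance probability $P^*$ is at least $2/3$ on yes-inputs and at most $1/3$ on no-inputs.

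Give $m_j$ the deadline $(2j-1)/(4k)$. Represent $r_j$ as the parity of $\kappa=100k^2$ bits, each with deadline $2j/(4k)$ and copy weight $1$. Add a bit with deadline $3/4$ for each gate of the circuit that computes these parities and then $\varphi$. Add one constraint for each gate, and one requiring the output to be $1$.

Let $\hat r_j$ be the parity of the $\kappa$ values $A_i(2j/(4k))$ that represent $r_j$. Apart from the known constant, the cost is at least $\ind{\varphi(m,\hat r)=0}$, since a rejection forces a wrong copy or a violated constraint. Copying correctly and evaluating the gates attains this bound.

At the deadline $s$ of $m_j$, each of the $\kappa$ clocks for $r_j$ is still running with probability $e^{-s}\ge1/2$. A running clock rings in the next $1/(4k)$ time units with probability $p\in[1/(8k),1/4]$. Hence
\[
 \E\,\bigl|\E[(-1)^{\hat r_j}\mid\text{history at time }s]\bigr|=(1-2pe^{-s})^\kappa\le e^{-\kappa/(8k)}\le\frac1{100k}.
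\]
Consider the optimal acceptance probability from the current transcript. In round $j$, using $\hat r_j$ instead of a fair coin changes its expectation by at most $1/(100k)$. So the value of the game is a known constant plus $1-P^*\pm1/100$. The total weight is polynomial, so the gap is inverse-polynomial after normalization. \qed

\subsection{Proof of Lemma~\ref{lem:control}}

On a ramp, all $\pi_i$ vanish, and the conflict terms integrate to the conflict cost of $b$. The process $e^tA_i(t)$ is a martingale. So if $b_i$ is determined at time $s_i$, the copy terms of bit $i$ contribute
\[
 g_i\bigl(e^{-s_i}+\E[b_i(1-2A_i(s_i))]\bigr)=g_i\,\Prb(b_i\ne A_i(s_i)).
\]
This proves the first claim.

\paragraph{Rounding a control to a ramp.}
Let $z$ be a control. Choose $b_i$ so that $z_{i,b_i}\ge z_{i,1-b_i}$ at time $s_i+\tau$. Write $\sigma_i=z_{i0}+z_{i1}$. As $\sigma_i\ge0$, we have
\[
 \int_0^1\pi_i\dd t\ge P_i:=\int_0^1\bigl[(\sigma_i-r_i)^2+z_{i0}z_{i1}\bigr]\dd t,
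\]
and the inequality holds pointwise for the integrands. We claim that on every sample path,
\begin{equation}\label{eq:lock}
 \int_0^1\bigl(|z_{i0}-z^b_{i0}|+|z_{i1}-z^b_{i1}|\bigr)\dd t=O(\tau+P_i/\tau^3).
\end{equation}
If $P_i\ge\tau^3/64$, this holds because $z$ is bounded.

Suppose that $P_i<\tau^3/64$. Then $\sigma_i(s_i+\tau)\ge\tau/2$, since otherwise monotonicity would give $r_i-\sigma_i>\tau/4$ throughout $[s_i+3\tau/4,s_i+\tau]$. Thus $z_{i,b_i}\ge\tau/4$ from time $s_i+\tau$ on, and the integral of $z_{i,1-b_i}$ over this period is at most $4P_i/\tau$. Before that time, $z_{i,1-b_i}\le\tau+|\sigma_i-r_i|$. Moreover, $\int|\sigma_i-r_i|\le\sqrt{P_i}\le\tau$ and $|z_{i,b_i}-r_i|\le|\sigma_i-r_i|+z_{i,1-b_i}$. These bounds prove \eqref{eq:lock}.

The conflict and copy terms of $F$ are $O(W_i)$-Lipschitz in $z_{i0}$ and $z_{i1}$. So, for large $K_0$,
\[
 \cost(z)-\cost(z^b)\ge\sum_iW_i\,\E\bigl[e^{-2}KP_i-O(\tau+P_i/\tau^3)\bigr]\ge-O(\tau).
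\]

\paragraph{Removing the delay.}
The bit $b_i$ is determined at time $s_i+\tau$. For $t\ge s_i+\tau$, the martingale property gives
\[
 \E[b_ie^{t-s_i}A_i(t)]=e^\tau\,\E[b_iA_i(s_i+\tau)].
\]
The times in $[s_i,s_i+\tau]$ contribute $O(\tau g_i)$. Up to $O(\tau)$, therefore, $\cost(z^b)$ is the expected conflict cost of $b$ plus $\sum_ig_i\Prb(b_i\ne A_i(s_i+\tau))$.

Define $E_i'=E_i-\tau$ if $E_i>\tau$, and otherwise let $E_i'$ be a fresh exponential variable. By memorylessness, the $E'_i$ are independent exponential clocks, and they are independent of the variables $\min\{E_j,\tau\}$. Each $b_i$ is a function of these variables, of the states of the new clocks up to time $s_i$, and of independent randomness. So $b$ is a strategy for $\Gamma$ with the clocks $E'_i$. Finally, $\ind{E_i'>s_i}=A_i(s_i+\tau)$ except with probability at most $\tau$. Hence $\cost(z^b)\ge\val(\Gamma)-O(\tau)$. \qed

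\subsection{Proof of Lemma~\ref{lem:realize}}

Fix a greedy policy. For a literal $\ell$, let $D_\ell$ and $\bar D_\ell$ be the averages of $d_v$ and $d_{\bar v}$ over its $B$ pairs. Let $t_v$ be the time of the first request of the pair $\{v,\bar v\}$, and let $\chi_v(t)$ indicate that $t_v\le t$ and that this request was matched to $v$. Put
\[
 z_\ell(t)=\frac1B\sum_v\chi_v(t)\,e^{t_v},
\]
where the sum is over the pairs of $\ell$. This is a control. Indeed, it is nondecreasing and at most $e$, and the other arrivals and the policy's coins count as independent randomness. For later requests at $o_i$, we use their gaps from $E_i$, which are independent of $E_i$.

\paragraph{Concentration.}
Let $\kappa(t)=1-(1+t)e^{-t}$. We claim that for each $t$, with errors in $L^2$,
\begin{equation}\label{eq:meanfield}
 D_\ell(t)=\kappa(t)+e^{-t}z_\ell(t)\pm O(B^{-1/2}).
\end{equation}
Let $Y_v(t)$ indicate that the pair has had at least two requests by time $t$. Then $d_v=Y_v+\chi_v(1-Y_v)$. The variables $Y_v(t)$ are independent with mean $\kappa(t)$. The processes
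\[
 \chi_v(t)\bigl(e^t(1-Y_v(t))-e^{t_v}\bigr)
\]
are bounded martingales that start at $0$. They have no common jumps, so they are orthogonal. Averaging over the $B$ pairs proves \eqref{eq:meanfield}.

Let $R_1$ and $R_2$ be the averages of $d_v$ over the vertices of the reference singles and of the reference pairs. Their means are $1-e^{-t}$ and $1-e^{-t}-te^{-t}/2$. So, up to $O(B^{-1/2})$ in $L^2$,
\begin{equation}\label{eq:reference}
 e^{-t}=1-R_1,\qquad te^{-t}=2(R_1-R_2).
\end{equation}
Also $A_i=1-d_{o_i}$. None of $R_1$, $R_2$, $d_{o_i}$ and $D_\ell+\bar D_\ell$ depends on the policy.

\paragraph{The masses.}
Up to a function of $t$ alone, $F$ has the form
\[
 \sum_{\ell,\ell'}Q_{\ell\ell'}z_\ell z_{\ell'}+\sum_{\ell=(i,\alpha)}\bigl(\beta_\ell+\beta'_\ell t+\beta''_\ell e^tA_i(t)\bigr)z_\ell .
\]
Here $Q_{\ell\ell'}\ge0$, and the absolute values of all coefficients sum to $O(K)$. Multiply by $e^{-2t}$, replace $e^{-t}z_\ell$ by $D_\ell-\kappa$, and apply \eqref{eq:reference}. Up to terms that do not depend on the policy, we obtain
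\[
 \sum_{\ell,\ell'}Q_{\ell\ell'}D_\ell D_{\ell'}+\sum_{\ell=(i,\alpha)}\ \sum_{X\in\{1,R_1,R_2,d_{o_i}\}}\beta_{\ell,X}\,XD_\ell,
 \qquad\sum_{\ell,X}|\beta_{\ell,X}|=O(K).
\]
The error is $O(K/\sqrt B)=O(\tau)$ in $L^1$. Whenever $\beta_{\ell,X}<0$, write $-XD_\ell=X\bar D_\ell-X(D_\ell+\bar D_\ell)$, whose last term does not depend on the policy.

All remaining coefficients are nonnegative. Expanding the averages and using $d_v^2=d_v$ gives an expression $\sum_f\mu_fd_f$ with $\mu_f\ge0$ and $\sum_f\mu_f=O(K)$. The discarded terms have explicit elementary expectations. So we can compute $a_0$, and round the masses to rationals, in such a way that every greedy policy satisfies
\[
 \E\int_0^1h(t)\sum_f\mu_fd_f(t)\dd t=\cost(z)+a_0\pm O(\tau).
\]
Lemma~\ref{lem:control} now gives $\Psi^*\ge\val(\Gamma)+a_0-O(\tau)$.

\paragraph{A matching policy from a strategy.}
Conversely, choose $b$ by an optimal strategy for $\Gamma$. In a pair of the literal $(i,\alpha)$, match the first request to $v$ if it comes after $s_i$ and $b_i=\alpha$. Otherwise match it to $\bar v$. The independent variables $e^{t_v}\ind{s_i<t_v\le t}$ are bounded and have mean $r_i(t)$. So $z_\ell(t)=z^b_\ell(t)\pm O(B^{-1/2})$ in $L^2$. Thus $\cost(z)=\cost(z^b)\pm O(K/\sqrt B)=\val(\Gamma)\pm O(\tau)$. \qed

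\subsection{Proof of Lemma~\ref{lem:tests}}

Let $\mu=\sum_f\mu_f=O(K)$. For small $\tau$, both cases satisfy
\begin{equation}\label{eq:params}
 \eta\mu\le1/2,\qquad6H\eta\,\mu(G)\le\omega_G\le H .
\end{equation}

\paragraph{Net gains.}
We use the accounting of \citet{TY26}. Let $\phi_d(t)=\E\min\{\Pois(1-t),d\}$ and $h_d(t)=\Prb(\Pois(1-t)<d)$. For $d\ge1$ we have $\phi_d-\phi_{d-1}=1-h_d$, $\phi_d'=-h_d$ and $h_d\ge1/e$.

Consider the reward collected so far plus $\sum_G\omega_G\phi_{d(G)}(t)$, where $d(G)$ counts the free vertices of $G$. Its initial value $V_0$ is explicit, and its final value is the total reward. Matching a base request in a gadget with $d$ free vertices increases it by $\omega_Gh_d(t)$, and at rate $1$ this exactly offsets its decay. So the expected reward of any policy is $V_0$ plus the expected sum of the following terms.
\begin{itemize}
\item Rejecting a base request when its gadget has $d\ge1$ free vertices contributes $-\omega_Gh_d(t)$, which is at most $-\omega_G/e$.
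\item Matching a test request in a gadget with $d$ free vertices contributes the \emph{net gain} $H-\omega_G(1-h_d(t))\in[0,H]$.
\end{itemize}
Let $N_f(t)$ be the largest net gain available to a request of type $f$ at time $t$, or $0$ if $f$ has no free vertex. Let $\mathcal N$ be the supremum of $\eta\sum_f\mu_f\int_0^1\E N_f(t)\dd t$ over greedy policies for the base instance. Then $\mathcal N\le H\eta\mu$. We claim that
\begin{equation}\label{eq:firstorder}
 |\OPTP-V_0-\mathcal N|\le H(\eta\mu)^2 .
\end{equation}

The first test request has type $f$ and time $t$ with density $\eta\mu_fe^{-\eta\mu t}$, independently of the base requests. For the lower bound, follow a near-optimal greedy policy until this request, match it optimally, and then stay greedy on base requests and reject all tests. This shows $\OPTP\ge V_0+(1-\eta\mu)\mathcal N$.

For the upper bound, fix any policy, and let $\pi_0$ be its behavior when no test request arrives. Test requests after the first contribute at most $H(\eta\mu)^2/2$. The first contributes at most $\eta\sum_f\mu_f\int\E N_f\dd t$, with $N_f$ evaluated under $\pi_0$.

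Call a gadget \emph{spoiled} once $\pi_0$ rejects one of its base requests while it has a free vertex. Let $\pi_1$ be a greedy policy that copies $\pi_0$ on each gadget until that gadget is spoiled. Evaluating $N_f$ under $\pi_1$ instead lowers the bound on the first test by at most
\[
 \sum_GH\eta\,\mu(G)\,\Prb(G\text{ is spoiled}).
\]
With probability $e^{-\eta\mu}$ no test request arrives, so the rejections cost the policy at least
\[
 \sum_Ge^{-\eta\mu-1}\omega_G\,\Prb(G\text{ is spoiled}).
\]
By \eqref{eq:params}, the second sum is at least the first. This proves \eqref{eq:firstorder}.

\paragraph{Evaluating $\mathcal N$.}
In the unweighted case $h_1=h$, and under a greedy policy
\[
 N_f=h(1-d_f)+(h_2-h_1)\ind{f\text{ meets a pair that has had no request}}.
\]
The last term does not depend on the policy and has an explicit expectation. In the weighted case $h=1$, and $N_f=H(1-d_f)\pm O(K)$ because $\omega_G=O(K)$. Since $\eta K^2=\tau$, both cases give
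\[
 \mathcal N/(H\eta)=(\text{an explicit number})-\Psi^*\pm O(\tau).
\]
Together with \eqref{eq:firstorder} and $\eta\mu^2=O(\tau)$, this proves the formula in the lemma.

In the weighted case, $H\eta=1$ and $\OPTP\le2\sum_G\omega_G+\mu=O(K)$. In the unweighted case, $\OPTP$ is at most the number of offline vertices, and $1/\eta=O(\tau^{-7})$. \qed

\subsection{Proof of Theorems~\ref{thm:am} and~\ref{thm:pspace}}

Let $M\ge1$ be the bound on $\OPTP/(H\eta)$ in Lemma~\ref{lem:tests}. Take $m$ disjoint copies of that instance. The copies are independent, so the Poisson optimum is multiplied by $m$. Pass to the i.i.d.\ instance of Lemma~\ref{lem:poisson}, whose total rate is at least $m$.

Next, add one offline vertex. Make it a neighbor of every type that has only one neighbor, with the weight of that type. This raises the optimum by at most $H$, and every type now has exactly two neighbors of equal weight. For every $m\ge(M/\tau)^3+1/(\eta\tau)$, Lemmas~\ref{lem:realize} and~\ref{lem:tests} give
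\[
 \frac{\OPT}{mH\eta}=a_1-a_0-\val(\Gamma)\pm O(\tau),
\]
and the left side is $O(M)$.

Let $\gamma$ be the gap in Lemma~\ref{lem:games}, and take $\tau$ to be a sufficiently small multiple of $\gamma$. The additive gap $\gamma$ in $\val(\Gamma)$ becomes a relative gap $\Omega(\gamma/M)$ in $\OPT$, around a threshold that we can compute.

For Theorem~\ref{thm:am}, use the weighted construction with constant $\gamma$. Then $M=O(\tau^{-3})$ is constant, and so is the relative gap.

For Theorem~\ref{thm:pspace}, use the unweighted construction. The relative gap is $1/\poly(|\Gamma|)$ and does not depend on $m$, while the length $N$ of the instance is at least $m$. A sufficiently large polynomial $m$ therefore makes the gap at least $N^{-\delta}$. Finally, backward induction can be evaluated depth first. The recursion has depth $T$ and all its values have polynomial bit length, so it computes $\OPT$ in polynomial space. \qed

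\end{document}
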